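\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{condition}[thm]{Condition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\mbf}{\mathbf{m}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\vbf}{\mathbf{v}}
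\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\ux}{\underline{\mathbf{x}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Mixed Burgess bounds without Vinogradov's theorem]{Burgess bounds for short mixed character sums evaluated at forms, without the Vinogradov Mean Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pierce's Burgess bound for $n$-dimensional mixed character sums evaluated at an admissible form, in its full range and with $(\log q)^n$ in place of $q^\varepsilon$. The original proof rests on the multi-dimensional Vinogradov Mean Value Theorem and on Xu's stratification theorem. We replace the first by one application of the Cauchy--Schwarz inequality. We prove what is needed of the second from the theorems of Weil and Deligne, by a shortened form of Xu's method.
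\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $q$ and a non-principal Dirichlet character $\chi$ modulo $q$. Given a form $F\in\Z[x_1,\dots,x_n]$ and a polynomial $g\in\R[x_1,\dots,x_n]$, consider
\[
S(F,g;\Nbf,\Hbf)=\sum_{\xbf\in(\Nbf,\Nbf+\Hbf]}e(g(\xbf))\chi(F(\xbf)).
\]
Here $e(t)=e^{2\pi it}$, $\Nbf\in\R^n$, $\Hbf=(H,\dots,H)$ with $H\ge1$, and $\xbf$ runs over the integer points with $N_i<x_i\le N_i+H$ for all $i$. The problem is to improve on the trivial bound $O(H^n)$ when $H$ is below $q^{1/2}$, where completing the sum is of no use.

For $n=1$, $F(x)=x$ and $g=0$, this was achieved by Burgess \cite{Bur57,Bur63}. Chang \cite{Cha10} handled a polynomial phase by approximating its coefficients, at a cost that grows with the degree. Heath-Brown and Pierce \cite{HBP15} recovered that cost by bringing in the Vinogradov Mean Value Theorem. In higher dimensions, Pierce and Xu \cite{PX20} treated $g=0$ for the following class of forms.

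\begin{condition}[$(\Delta,q)$-admissible]
Write a nonzero $f\in\F_q[x_1,\dots,x_n]$ as a $\Delta$-th power times a polynomial $h$ whose irreducible factors over $\F_q$ all have multiplicity less than $\Delta$. We call $f$ $(\Delta,q)$-admissible if $h(\xbf A)\notin\F_q[x_2,\dots,x_n]$ for every $A\in\mathrm{GL}_n(\F_q)$.
\end{condition}

Pierce \cite[Theorem 1.2]{Pie21} extended their work to arbitrary $g$. Our purpose is to give a simpler proof of her theorem, which is the following statement with $q^\varepsilon$ in place of $(\log q)^n$.

\begin{thm}\label{thm_main}
Let $n\ge2$ and $d,D,r\ge1$ be integers, and suppose that
\[
\Theta=\left\lfloor\frac{r-1}{n-1}\right\rfloor\qquad\text{and}\qquad M=d\binom{n+d}{n}\frac{n}{n+1}
\]
satisfy $\Theta>M$. Let $\chi$ be a character of order $\Delta\ge2$ modulo a prime $q$. Let $F\in\Z[x_1,\dots,x_n]$ be a form of degree $D$ that is $(\Delta,q)$-admissible modulo $q$, and let $g\in\R[x_1,\dots,x_n]$ have degree at most $d$. Then for all $\Nbf$ and all $1\le H<q^{\frac12+\frac1{4(\Theta-M)}}$,
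\[
|S(F,g;\Nbf,\Hbf)|\ll H^{n-\frac{n+1}{2r}}q^{\frac{n(\Theta-M)+1}{4r(\Theta-M)}}(\log q)^n,
\]
with an implied constant depending only on $n,d,D,\Delta,r$.
\end{thm}

For large $r$, this saves a power of $q$ once $H>q^{1/2-1/(2(n+1))+\kappa}$ with $\kappa>0$ fixed. Shorter mixed sums can be treated when $F$ is a product of $n$ independent linear forms \cite{Pie16,Ker14}. For recent work on purely multiplicative sums with inhomogeneous arguments, see \cite{Chu26,FSX26}.

\subsection{Method of proof}
The proof in \cite{Pie21} quotes two deep results. We assume neither.

The first is the sharp bound in the multi-dimensional Vinogradov Mean Value Theorem, taken from Parsell, Prendiville and Wooley \cite{PPW13} for $n\ge3$ and from Guo and Zhang \cite{GZ19} for $n=2$. Our main observation is that no information about the number of solutions of the Vinogradov system is needed. As in Vinogradov's method, we sort $r$-tuples into classes according to their power sums. We then apply Cauchy--Schwarz with each class weighted essentially by its own size, so that the sizes cancel (Lemma \ref{lemma_CS}). This also does away with the grid of approximating phases, the partial summation, and the boxes with unequal sides that occur in \cite{Pie21}. To our knowledge the device has not been used for mixed character sums before.

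The second is Xu's stratification of complete character sums \cite{Xu20}. We prove the estimate we need in \S\ref{sec_mult}, and a reader who accepts Xu's theorem, as \cite{Pie21} does, may skip that section. The strategy there is Xu's: bound moments over all finite extensions of $\F_q$, starting from a symmetry and Weil's bound (an idea he credits to Larsen), and deduce that the bad strata have large codimension. A general form of the last step appears in \cite{FKMS25}. Xu reaches the exponent $\Theta$ by an iteration that passes repeatedly between strata and moments. We reach it by an elementary recursion on the moments alone (Lemma \ref{lemma_moment}), and pass to strata only once. The external inputs, on which Xu's theorem also rests, are stated as Theorems \ref{thm_Weil} and \ref{thm_Deligne}.

For the Burgess argument itself we use the shift by a product of Vinogradov and Karatsuba, and remove the cutoff by Fourier inversion as in \cite{FI93,Ker14}. The supremum over phases comes from \cite{HBP15}.

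\section{Introducing the associated maximal function}

We keep the notation of Theorem \ref{thm_main}. Implied constants depend at most on $n,d,D,\Delta,r$. The symbol $\E$ denotes the average over a finite set, and $z_+=\max(z,0)$. For an integer $K\ge1$ let $\Bcal=\{1,\dots,K\}^n$, and for $\mbf\in\F_q^n$ put
\[
T(\mbf)=\sup_{\phi}\big|\E_{\tbf\in\Bcal}\,e(\phi(\tbf))\chi(F(\mbf+\tbf))\big|,
\]
where $\phi$ runs over the real polynomials of degree at most $d$. The theorem will follow from the next two propositions.

\begin{prop}\label{prop_Burgess}
If $K,P$ are positive integers with $KP\le H$ and $HP<q$, then
\[
|S(F,g;\Nbf,\Hbf)|\ll H^n(\log q)^n\Big(\frac1{PH^n}\sum_{\mbf\in\F_q^n}T(\mbf)^{2r}\Big)^{1/(2r)}.
\]
\end{prop}

\begin{prop}\label{prop_T}
If $K\le q$ and $K^{\Theta-M}\ge q^{1/2}$, then $\sum_{\mbf\in\F_q^n}T(\mbf)^{2r}\ll q^{n/2}$.
\end{prop}

The second of these depends on the complete sums
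\[
\Sigma(\ux)=\sum_{\mbf\in\F_q^n}\prod_{j=1}^r\chi(F(\mbf+\xbf_j))\,\overline{\chi}(F(\mbf+\xbf_{r+j})),\qquad \ux=(\xbf_1,\dots,\xbf_{2r}).
\]
We need to know that they seldom exceed the square-root bound.

\begin{prop}\label{prop_strat}
There is a constant $C=C(n,D,\Delta,r)>0$ such that, if $K\le q$ and $K^\Theta\ge q^{1/2}$, then
\[
\E_{\ux\in\Bcal^{2r}}\big(|\Sigma(\ux)|-Cq^{n/2}\big)_+\ll K^{-\Theta}q^{(n+1)/2}.
\]
\end{prop}

Proposition \ref{prop_strat} is a consequence of Xu's theorem in the form \cite[Theorem 4.4]{PX20}, but we will prove it directly.

\section{Carrying out the Burgess argument}\label{sec_Burgess}

We prove Proposition \ref{prop_Burgess}. Write $S=S(F,g;\Nbf,\Hbf)$, and let $I$ and $I'$ be the sets of integer points of $(\Nbf,\Nbf+\Hbf]$ and $(\Nbf-\Hbf,\Nbf+\Hbf]$. For an integer $1\le a\le P$ and $\tbf\in\Bcal$ we have $I-a\tbf\subseteq I'$, so
\[
S=\sum_{\xbf\in I'}\E_{\tbf\in\Bcal}\,1_I(\xbf+a\tbf)\,e(g(\xbf+a\tbf))\,\chi(F(\xbf+a\tbf)).
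\]
Since $a<q$, it has an inverse $\bar a$ modulo $q$, and $\chi(F(\xbf+a\tbf))=\chi(a)^D\chi(F(\bar a\xbf+\tbf))$. Fourier inversion and the bound for a geometric series give
\[
1_I(\ybf)=\int_{[0,1]^n}\widehat{1_I}(\theta)e(\theta\cdot\ybf)\,d\theta,\qquad\int_{[0,1]^n}|\widehat{1_I}(\theta)|\,d\theta\ll(\log q)^n.
\]
As a polynomial in $\tbf$, the phase $g(\xbf+a\tbf)+\theta\cdot(\xbf+a\tbf)$ has degree at most $d$. Hence $|S|\ll(\log q)^n\sum_{\xbf\in I'}T(\bar a\xbf)$. Averaging over $a$, we obtain
\begin{equation}\label{S_nu}
|S|\ll\frac{(\log q)^n}{P}\sum_{\mbf\in\F_q^n}\nu(\mbf)T(\mbf),
\end{equation}
where $\nu(\mbf)$ counts the pairs $1\le a\le P$, $\xbf\in I'$ with $\bar a\xbf\equiv\mbf\pmod q$.

The sum $\sum\nu(\mbf)^2$ counts solutions of $b\xbf\equiv a\ybf\pmod q$ with $1\le a,b\le P$ and $\xbf,\ybf\in I'$. By symmetry it suffices to count those with $a\le b$. Fix $a,b$ and put $c=b/\gcd(a,b)\le H$. For each $i$, the integer $bx_i-ay_i$ is a multiple of $q$ in a fixed interval of length $4HP<4q$, so it has $O(1)$ possible values. Each value determines $y_i$ modulo $c$, and then $y_i$ determines $x_i$. Thus there are $O((H/c)^n)$ pairs $\xbf,\ybf$. A given $c$ arises from at most $P$ pairs $a\le b$, since $\gcd(a,b)\le P/c$ and $a/\gcd(a,b)\le c$. As $n\ge2$,
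\begin{equation}\label{energy}
\sum_{\mbf}\nu(\mbf)^2\ll PH^n\sum_{c\le P}c^{-n}\ll PH^n.
\end{equation}
Since $\nu$ is integer-valued, $\nu^{2r/(2r-1)}\le\nu^2$. By H\"older's inequality, the sum in (\ref{S_nu}) is therefore
\[
\ll(PH^n)^{1-1/(2r)}\Big(\sum_{\mbf}T(\mbf)^{2r}\Big)^{1/(2r)},
\]
which proves the proposition.

\section{Removal of the additive component}\label{sec_add}

The following lemma takes the place of the Vinogradov Mean Value Theorem.

\begin{lemma}\label{lemma_CS}
Let a nonempty finite set $\Ucal$ be partitioned into at most $L$ classes. There is a function $\lambda:\Ucal^2\to[0,L]$ with $\E_{u,v}\lambda(u,v)\le1$ such that
\[
\big|\E_{u}\,\psi(u)f(u)\big|^2\le2\,\E_{u,v}\,\lambda(u,v)f(u)\overline{f(v)}
\]
for all $f,\psi:\Ucal\to\C$ with $|\psi|\le1$ and $\psi$ constant on each class.
\end{lemma}

\begin{proof}
For a class $V$ put $p_V=|V|/|\Ucal|$ and $w_V=p_V+1/L$, so that $\sum_Vw_V\le2$. Let $\lambda(u,v)=1/w_V$ if $u,v$ lie in the same class $V$, and $\lambda(u,v)=0$ otherwise. Then $\lambda\le L$ and $\E\lambda=\sum_Vp_V^2/w_V\le\sum_Vp_V=1$. By Cauchy--Schwarz,
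\[
|\E\,\psi f|^2\le\Big(\sum_V|\E\,1_Vf|\Big)^2\le\Big(\sum_Vw_V\Big)\sum_V\frac{|\E\,1_Vf|^2}{w_V}\le2\,\E_{u,v}\,\lambda(u,v)f(u)\overline{f(v)}.\qedhere
\]
\end{proof}

We now deduce Proposition \ref{prop_T} from Proposition \ref{prop_strat}. Take $\Ucal=\Bcal^r$, and classify $u=(\tbf_1,\dots,\tbf_r)$ by the power sums $\tbf_1^\beta+\dots+\tbf_r^\beta$ for all multi-indices with $1\le|\beta|\le d$. The sum with index $\beta$ is an integer in $[1,rK^{|\beta|}]$, and
\[
\sum_{1\le|\beta|\le d}|\beta|=\sum_{j=1}^dj\binom{n+j-1}{n-1}=n\binom{n+d}{n+1}=M.
\]
So the lemma applies with $L\ll K^M$. For every $\phi$ of degree at most $d$, the function $\psi(u)=e(\phi(\tbf_1)+\dots+\phi(\tbf_r))$ is constant on classes. With $f_\mbf(u)=\prod_{j\le r}\chi(F(\mbf+\tbf_j))$, the average $\E\,\psi f_\mbf$ is the $r$-th power of the average in the definition of $T(\mbf)$. The weight $\lambda$ depends on neither $\phi$ nor $\mbf$, so we may take the supremum over $\phi$ and then sum over $\mbf$:
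\[
\sum_{\mbf}T(\mbf)^{2r}\le2\,\E_{u,v}\,\lambda(u,v)\sum_{\mbf}f_\mbf(u)\overline{f_\mbf(v)}\le2\,\E_{\ux\in\Bcal^{2r}}\,\lambda(\ux)|\Sigma(\ux)|.
\]
Now $|\Sigma|\le Cq^{n/2}+(|\Sigma|-Cq^{n/2})_+$. For the first term we use $\E\lambda\le1$, and for the second we use $\lambda\le L$ and Proposition \ref{prop_strat}. This gives
\[
\sum_{\mbf}T(\mbf)^{2r}\ll q^{n/2}+K^{M-\Theta}q^{(n+1)/2}\ll q^{n/2},
\]
as claimed.

\medskip
\noindent\emph{Remark:} With the constant weights $w_V=1/L$ one would have $\E\lambda=LJ/K^{2nr}$, where $J$ counts the solutions of the Vinogradov system in $\Bcal^{2r}$. One would then need $J\ll K^{2nr-M+\varepsilon}$, which is the estimate quoted in \cite{Pie21}.

\section{Stratification of the complete sums}\label{sec_mult}

This section proves Proposition \ref{prop_strat}. By enlarging $C$ we may assume that $q$ is large in terms of $n,D,\Delta,r$; in particular $q>D$. Let $k\subset\Fbar$ denote a finite extension of $\F_q$, let $Q=|k|$, and let $\chi_k=\chi\circ\mathrm{N}_{k/\F_q}$, which again has order $\Delta$. For $0\le s\le r$ and $\ux=(\xbf_1,\dots,\xbf_{2s})\in k^{2ns}$, put
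\[
G_{\ux}(\Xbf)=\prod_{j=1}^sF(\Xbf+\xbf_j)F(\Xbf+\xbf_{s+j})^{\Delta-1},\qquad A_s(\ux)=\E_{\mbf\in k^n}\,\chi_k(G_{\ux}(\mbf)).
\]
We write $\Sigma_k=Q^nA_r$, so that $\Sigma_{\F_q}=\Sigma$.

\subsection{Moments over finite extensions}
We start from Weil's bound \cite[Theorem 11.23]{IK04}.

\begin{letterthm}\label{thm_Weil}
If a nonzero $f\in k[X]$ has a root in $\Fbar$ whose multiplicity is not divisible by $\Delta$, then $|\sum_{x\in k}\chi_k(f(x))|\le(\deg f)Q^{1/2}$.
\end{letterthm}

Admissibility is used only in the next lemma, whose analogue is the starting point in \cite{Xu20,PX20}.

\begin{lemma}\label{lemma_Weil}
For $1\le s\le r$, we have $A_s(\ux)\ll Q^{-1/2}$ for all but $O(Q^{ns})$ of the tuples $\ux\in k^{2ns}$.
\end{lemma}

\begin{proof}
Let $h$ be the $\Delta$-th power-free part of $F$ modulo $q$, and let $f$ run over the irreducible factors of $h$ over $\Fbar$. Each $f$ is a form. Its multiplicity in $F$ is not divisible by $\Delta$, because $\F_q$ is perfect.

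No $\vbf\ne0$ in $\Fbar^n$ satisfies $\vbf\cdot\nabla f=0$ for all $f$. Otherwise the linear system $\vbf\cdot\nabla h=0$ would have a nonzero solution, hence one over $\F_q$. As $q>D$, a linear substitution would then make $h$ independent of a variable. The coefficients of the polynomials $\vbf\cdot\nabla f$ are linear forms in $\vbf$, and it follows that we can choose $n$ independent ones, $L_1,\dots,L_n$. Let $f_i$ be the factor from which $L_i$ comes.

Call $\ux$ \emph{paired} if, for every $i$, each entry of the list $L_i(\xbf_1),\dots,L_i(\xbf_{2s})$ occurs in it at least twice. Each list then has at most $s$ distinct entries. The $L_i(\xbf_j)$ are coordinates on $\Fbar^{2ns}$, so the paired tuples lie in $O(1)$ linear subspaces of dimension at most $ns$. These contain $O(Q^{ns})$ points of $k^{2ns}$.

Suppose that $\ux$ is not paired, and choose $i,j$ so that $L_i(\xbf_j)$ occurs only once. If $f_i(\Xbf+\xbf_j)$ divides $F(\Xbf+\xbf_l)$, then $f_i(\Xbf+\xbf_j-\xbf_l)$ divides $F(\Xbf)$ and so is a form. Its part of degree $\deg f_i-1$, namely $(\xbf_j-\xbf_l)\cdot\nabla f_i$, must vanish, and this forces $l=j$. Thus $f_i(\Xbf+\xbf_j)$ divides $G_{\ux}$ to a multiplicity not divisible by $\Delta$.

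It remains to sum along lines. Since $q>D$, after a linear change of variables over $\F_q$ we may assume that $F(1,0,\dots,0)\ne0$. As a polynomial in $X_1$, each irreducible factor of $G_{\ux}$ over $\Fbar$ then has constant leading coefficient and degree between $1$ and $D<q$. The product of the distinct factors is therefore separable in $X_1$. Its discriminant is a nonzero polynomial in $X_2,\dots,X_n$ of degree $O(1)$, with $O(Q^{n-2})$ zeros in $k^{n-1}$. For every other $(m_2,\dots,m_n)\in k^{n-1}$, Theorem \ref{thm_Weil} applies to $G_{\ux}(X_1,m_2,\dots,m_n)$. Hence $A_s(\ux)\ll Q^{-1/2}+Q^{-1}$.
\end{proof}

\begin{lemma}\label{lemma_moment}
We have $\sum_{\ux\in k^{2nr}}|\Sigma_k(\ux)|^{2\Theta}\ll Q^{2nr+n\Theta}$.
\end{lemma}

\begin{proof}
For $0\le s,u\le r$ let $W(u,s)=\E_{\ux\in k^{2nu}}|A_u(\ux)|^{2s}$. Expanding the power shows that $W(u,s)$ is the average, over all $\xbf_1,\dots,\xbf_{2u},\mbf_1,\dots,\mbf_{2s}\in k^n$, of $\prod_{i,j}\chi_k(F(\xbf_i+\mbf_j))$, where the factor $(i,j)$ is conjugated when exactly one of $i>u$ and $j>s$ holds. Hence $W(u,s)=W(s,u)=\E|A_s|^{2u}$. For $u,s\ge1$ we apply Lemma \ref{lemma_Weil} to just two of the $2u$ factors, and use $|A_s|\le1$ on the exceptional tuples. This gives
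\begin{equation}\label{recursion}
W(u,s)\ll Q^{-ns}+Q^{-1}W(u-1,s).
\end{equation}
We claim that
\[
W(u,s)\ll Q^{-ns}+Q^{1-u-s}\qquad(0\le s\le u\le r).
\]
This is trivial for $s=0$, and we induct on $u+s$. If $u>s$, we insert the bound for $W(u-1,s)$ in (\ref{recursion}). If $u=s$, we insert $W(s-1,s)=W(s,s-1)\ll Q^{2-2s}$, which follows from the inductive hypothesis because $n\ge2$. This proves the claim. Finally $r-1\ge(n-1)\Theta$, so $W(r,\Theta)\ll Q^{-n\Theta}$, which is the lemma.
\end{proof}

\subsection{From moments to strata}
We use constructible $\overline{\mathbb{Q}}_\ell$-sheaves with $\ell=2$, and identify $\overline{\mathbb{Q}}_\ell$ with $\C$. We write $t_\Fcal(x)$ for the trace of Frobenius on $\Fcal$ at a point $x$ with values in a finite field $k$. If $\Fcal$ is pure of weight $w$, the eigenvalues of this Frobenius have modulus $|k|^{w/2}$.

\begin{letterthm}[Grothendieck, Deligne]\label{thm_Deligne}
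\textup{(i)} Let $\pi:U\to X$ be a morphism of separated schemes of finite type over $\Z[1/\ell]$, and let $\Lcal$ be a sheaf on $U$, pure of weight $0$. There are finitely many sheaves $\Fcal_j$ on $X$, each pure of some integer weight, and fixed signs such that, for every finite field $k$ and every $x\in X(k)$,
\[
\sum_{u\in U(k),\ \pi(u)=x}t_\Lcal(u)=\sum_j\pm\,t_{\Fcal_j}(x).
\]

\textup{(ii)} Let $Z$ be a smooth, geometrically irreducible variety over $\F_q$, and let $\Fcal$ be a lisse sheaf on $Z$, pure of weight $0$. Let $V$ be its space of coinvariants under the geometric fundamental group. Then as $m\to\infty$,
\[
q^{-m\dim Z}\sum_{x\in Z(\F_{q^m})}t_\Fcal(x)=\tr(\Fr^m\mid V)+o(1).
\]
\end{letterthm}

Both parts combine the trace formula \cite[Rapport]{Del77} with \cite[Th\'eor\`eme 3.3.1]{Del80}. In (i) the $\Fcal_j$ are the pure graded pieces of the mixed sheaves $R^i\pi_!\Lcal$. In (ii) the main term comes from the top compactly supported cohomology.

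The next lemma and its proof follow Xu \cite{Xu20}. The degree of a locally closed variety means that of its closure.

\begin{lemma}\label{lemma_strata}
The set $\F_q^{2nr}$ is covered by $O(1)$ geometrically irreducible, locally closed subvarieties $Z\subseteq\A^{2nr}_{\F_q}$ of degree $O(1)$ with the following property. Either $\Sigma$ vanishes on $Z(\F_q)$, or there is an integer $w$ such that $\Sigma(\ux)\ll q^{w/2}$ on $Z(\F_q)$ and
\begin{equation}\label{mean_square}
\sum_{\ux\in Z(k)}|\Sigma_k(\ux)|^2\ge\tfrac12Q^{\dim Z+w}\qquad\text{for infinitely many $k$.}
\end{equation}
\end{lemma}

\begin{proof}
To obtain uniform constants we treat all $q,\chi,F$ at once. Let $R=\Z[e(1/\Delta),1/(\ell\Delta)]$, let $B$ be the affine space over $R$ of forms of degree $D$ in $n$ variables, and let $X=\A_B^{2nr}$. Let $U\subseteq\A^n_X$ be the open set $G_{\ux}(\mbf)\ne0$, and let $\Lcal$ be the rank one Kummer sheaf of the covering $y^\Delta=G_{\ux}(\mbf)$. The homomorphism $R\to\F_q$ that sends $\chi(z)$ to $z^{(q-1)/\Delta}$ for all $z\in\F_q^\times$, together with $F$, defines a point $b\in B(\F_q)$. Over $b$ the trace function of $\Lcal$ is $\chi_k(G_{\ux}(\mbf))$. So Theorem \ref{thm_Deligne}(i) gives $\Sigma_k=\sum_j\pm t_{\Fcal_j}$ on the fiber $X_b=\A_{\F_q}^{2nr}$.

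After inverting finitely many primes, we can partition $X$ into finitely many locally closed subschemes $Y$, with smooth fibers over $B$, on which every $\Fcal_j$ is lisse. This follows by Noetherian induction on reduced closed subschemes. Near a generic point of characteristic zero both properties hold, by generic smoothness and constructibility, while a component of positive characteristic is removed by inverting one prime. All these choices depend only on $n,D,\Delta,r$.

Let $Z$ run over those connected components of the fibers $Y_b$ that have an $\F_q$-point. Being smooth and connected with a rational point, each is geometrically irreducible. Each $Y_b$ is open in a set defined by $O(1)$ equations of degree $O(1)$, so B\'ezout's inequality bounds the number and the degrees of the $Z$.

Fix $Z$. Splitting the $\Fcal_j$ into irreducible lisse constituents on $Z$ and collecting terms, we find that for all $k$,
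\[
\Sigma_k(\ux)=\sum_\rho c_\rho t_\rho(\ux)\qquad(\ux\in Z(k)).
\]
Here the $\rho$ are pairwise non-isomorphic and pure of integer weights, and the $c_\rho$ are nonzero integers with $\sum|c_\rho|\operatorname{rank}\rho\ll1$. If the sum is empty, then $\Sigma$ vanishes on $Z(\F_q)$. Otherwise let $w$ be the largest weight that occurs, so that $\Sigma(\ux)\ll q^{w/2}$.

If $\rho$ and $\sigma$ have weight $w$, then $\rho\otimes\sigma^\vee$ has weight $0$ and trace function $Q^{-w}t_\rho\overline{t_\sigma}$. Let $V_{\rho\sigma}$ be its space of geometric coinvariants. For $Q=q^m$, Theorem \ref{thm_Deligne}(ii) gives
\[
Q^{-\dim Z-w}\sum_{\ux\in Z(k)}|\Sigma_k(\ux)|^2=\sum_{\rho,\sigma\text{ of weight }w}c_\rho c_\sigma\tr(\Fr^m\mid V_{\rho\sigma})+o(1),
\]
where terms of lower weight have been bounded trivially. The eigenvalues of $\Fr$ on $V_{\rho\sigma}$ have modulus $1$, since $V_{\rho\sigma}$ is a quotient of the stalk at a rational point. So the Ces\`aro mean in $m$ of $\tr(\Fr^m\mid V_{\rho\sigma})$ tends to the multiplicity of the eigenvalue $1$. This multiplicity is positive exactly when $\rho\otimes\sigma^\vee$ has the trivial representation as a quotient, which by Schur's lemma means $\rho\cong\sigma$. The Ces\`aro mean of the left side therefore tends to a limit that is at least $1$, and (\ref{mean_square}) follows.
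\end{proof}

\subsection{Proof of Proposition \ref{prop_strat}}
An irreducible affine variety of dimension $\delta$ and degree $O(1)$ has $O(|\Omega|^\delta)$ points with all coordinates in a given nonempty finite set $\Omega\subset\Fbar$. To see this, choose a coordinate that is not constant on the variety, fix its value in $|\Omega|$ ways, and induct on $\delta$ using B\'ezout's inequality. Thus each $Z$ in Lemma \ref{lemma_strata} has $O(Q^{\dim Z})$ points over $k$ and, as $K\le q$, it has $O(K^{\dim Z})$ points in $\Bcal^{2r}$.

The hypothesis $K^\Theta\ge q^{1/2}$ implies $\Theta\ge1$. If $C$ is large enough, only those $Z$ with $w\ge n+1$ contribute to the average in the proposition. For such a $Z$, H\"older's inequality, (\ref{mean_square}) and Lemma \ref{lemma_moment} show that, for infinitely many $k$,
\[
Q^{\dim Z+w\Theta}\ll\sum_{\ux\in Z(k)}|\Sigma_k(\ux)|^{2\Theta}\ll Q^{2nr+n\Theta}.
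\]
Hence $\dim Z\le2nr-(w-n)\Theta$. The contribution of $Z$ is therefore
\[
\ll K^{\dim Z-2nr}q^{w/2}\le q^{n/2}\big(q^{1/2}K^{-\Theta}\big)^{w-n}\le K^{-\Theta}q^{(n+1)/2}.
\]
Summing over the $O(1)$ varieties $Z$ proves Proposition \ref{prop_strat}, and with it Proposition \ref{prop_T}.

\section{Completing the proof of Theorem \ref{thm_main}}\label{sec_end}

Take $K=\lceil q^{1/(2(\Theta-M))}\rceil$. Since $\Theta-M$ is a positive integer, $K\le\lceil q^{1/2}\rceil\le q$. The bound to be proved is equivalent to
\begin{equation}\label{goal}
|S(F,g;\Nbf,\Hbf)|\ll H^n(\log q)^n\Big(\frac{Kq^{n/2}}{H^{n+1}}\Big)^{1/(2r)}.
\end{equation}
If $H<K$, then $H^{n+1}\ll Kq^{n/2}$, and (\ref{goal}) follows from the trivial bound. If $H\ge K$, let $P=\lfloor H/K\rfloor$. Then $H/2\le KP\le H$, and $HP\le H^2/K<q$ by the hypothesis on $H$. Propositions \ref{prop_Burgess} and \ref{prop_T} now give (\ref{goal}). \qed

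\section{Appendix: Two further remarks}

\subsection{Other systems of monomials}
Let $\Lambda$ be a finite set of nonzero multi-indices that contains the $n$ unit vectors. Suppose that the real span of $1$ and the monomials $\xbf^\beta$, $\beta\in\Lambda$, is invariant under integer translations. If $g$ and $\phi$ are restricted to this span, our proof applies unchanged with $M=\sum_{\beta\in\Lambda}|\beta|$. Moreover, $I$ may be replaced by any sub-box in \S\ref{sec_Burgess}. This gives the theorem in the appendix of \cite{Pie21} whenever $\Theta>M$, without the further condition $r>|\Lambda|(1+\max_{\beta\in\Lambda}|\beta|)$ imposed there for general systems.

\subsection{Dimension one}
Let $n=1$, $F(x)=x$ and $\Theta=r$. Then Proposition \ref{prop_strat} is immediate from Theorem \ref{thm_Weil}, since only $O(K^r)$ tuples in $\Bcal^{2r}$ have every entry repeated. The one other change is a factor $\log q$ in (\ref{energy}). Thus \S\S\ref{sec_Burgess}, \ref{sec_add} and \ref{sec_end} derive \cite[Theorem 1.3]{HBP15} from Weil's bound alone. That theorem was originally conditional on the main conjecture for Vinogradov's mean value.

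\end{document}
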